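# A Short Proof of Finite Time Error Bounds for Linearly Restricted Vector Autoregressive Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper gives an elementary proof of the general error bound of Zheng and Cheng (2021) for least squares estimation in linearly restricted stochastic regression. Existing arguments need two uniform estimates, one for the Gram matrix and one for a self-normalized martingale. We need neither. We bound one exponential moment at a fixed parameter value and average it over a small ellipsoid. The resulting theorem has a weaker sample size condition, smaller constants and a better dependence on the small ball probability. The slow and fast rates for stable, unstable and slightly explosive vector autoregressions then follow from a single formula, with no assumption of normality or bounded density. In the stable regime this removes a logarithmic factor that Zheng and Cheng conjectured to be unnecessary.

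## 1. Introduction

The vector autoregressive model
$$X_{t+1}=A_*X_t+\eta_t,\qquad X_t\in\mathbb R^d,$$
has $d^2$ coefficients. Their number is often reduced to some $m\le d^2$ by known linear restrictions, as in banded and network models. Zheng and Cheng (2021), hereafter ZC, analysed the restricted least squares estimator over a finite horizon $n$, allowing the spectral radius of $A_*$ to be as large as $1+c/n$. Up to logarithms, their error bound passes from $(m/n)^{1/2}$ to $m/n$ as the smallest singular value of $A_*$ approaches one. These rates all rest on their Theorem 1, which concerns stochastic regression under the block martingale small ball condition of Simchowitz et al. (2018). That theorem is the subject of this paper.

The established proofs of such results split the error into a self-normalized martingale and an inverse Gram matrix, following Lai and Wei (1982). Each factor is controlled in a fixed direction and then uniformly over directions. Simchowitz et al. (2018) and ZC use nets for both factors, together with a peeling argument for the martingale. The shortest route we know in the later literature treats the martingale by the self-normalized inequality of Abbasi-Yadkori et al. (2011); see Sarkar and Rakhlin (2019) and Ziemann et al. (2023). A uniform lower bound on the Gram matrix must then still be proved, either by a net or by the PAC-Bayesian method (Oliveira, 2016; Mourtada, 2022; Tu et al., 2024). Ziemann (2024) avoids the Gram matrix by a short information-theoretic argument. His result is for Gaussian innovations and finite parameter sets, or discretized ones under stability, and does not give ZC's theorem.

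Our proof starts from the same two fixed-direction facts as the established ones, but combines them before seeking uniformity. The combination says that a certain random quadratic function is very negative at any fixed parameter value far from the truth. The same function is nonnegative on the segment from the truth to the estimator. When it is averaged over an ellipsoid centred on this segment, its linear term cancels, so the noise never has to be bounded uniformly. Apart from conditioning and the volume and covariance of an ellipsoid, we use only the inequalities of Cauchy–Schwarz, Jensen and Markov.

The individual devices are not new. Bounding estimation errors through exponential moments of a contrast goes back to Ibragimov and Has'minskii (1981). Sieders and Dzhaparidze (1987) applied this to least squares, and Golubev and Spokoiny (2009) developed it without covering numbers. The passage from an exponential supermartingale to the Laplace transform of its quadratic variation appears in de la Peña (1999) and Bercu and Touati (2008). Rescaling the estimator onto a sphere is standard, as in Mendelson (2014). Averaging a quadratic function over a perturbation, at the price of a trace, is the PAC-Bayesian idea of Audibert and Catoni (2011), Oliveira (2016) and Mourtada (2022). Our contribution is to show that one such average, applied to the contrast, proves the whole theorem.

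The general result is stated in §2 and applied to vector autoregressions in §3. All proofs are in the supplementary material at the end, where §S1 contains the complete proof of the main theorem. No result of ZC is used.

We write $\|\cdot\|$ for the Euclidean norm, and $\|A\|_2$, $\rho(A)$ and $\sigma_{\min}(A)$ for the spectral norm, spectral radius and smallest singular value of $A$. For symmetric matrices, $\lambda_{\max}$ is the largest eigenvalue and $\preceq$ is the positive semidefinite order. We put $x_+=\max(x,0)$. The relation $x\lesssim y$ means that $x/y$ is at most a constant depending only on the constants in the assumptions in force.

## 2. Linearly restricted stochastic regression

### 2.1 Problem formulation

Let $\{\mathcal F_t\}_{t\ge0}$ be a filtration, and suppose that
$$Y_t=A_*X_t+\eta_t\qquad(t=1,\dots,n),$$
where $X_t\in\mathbb R^d$ is $\mathcal F_t$-measurable and $\eta_t=(\eta_{1t},\dots,\eta_{qt})^\top$ is $\mathcal F_{t+1}$-measurable. The restrictions take the form
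$$\beta_*=\operatorname{vec}(A_*^\top)=R\theta_*+\gamma .$$
Here $\gamma$ and $R=(R_1^\top,\dots,R_q^\top)^\top$ are known, each block $R_i$ is $d\times m$, and $R$ has rank $m\ge1$.

Define $A(\theta)$ by $\operatorname{vec}\{A(\theta)^\top\}=R\theta+\gamma$. Let $\hat\theta$ be any minimizer of $\sum_{t=1}^n\|Y_t-A(\theta)X_t\|^2$, and put $\hat\beta=R\hat\theta+\gamma$ and $\hat A=A(\hat\theta)$. The normal equations are
$$V(\hat\theta-\theta_*)=W,\qquad V=\sum_{t=1}^n\sum_{i=1}^qR_i^\top X_tX_t^\top R_i,\qquad W=\sum_{t=1}^n\sum_{i=1}^qR_i^\top X_t\eta_{it}. \tag{2.1}$$
The Gram matrix $V$ is denoted by $Z^\top Z$ in ZC.

### 2.2 General upper bound

Fix $\delta\in(0,1)$ and deterministic $d\times d$ matrices $0\prec\Gamma_{\rm sb}\preceq\overline\Gamma$. Let
$$\underline\Gamma_R=\sum_{i=1}^qR_i^\top\Gamma_{\rm sb}R_i,\qquad \overline\Gamma_R=\sum_{i=1}^qR_i^\top\overline\Gamma R_i,\qquad |u|=(u^\top\underline\Gamma_Ru)^{1/2}\quad(u\in\mathbb R^m).$$
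Since $R$ has full column rank, $0\prec\underline\Gamma_R\preceq\overline\Gamma_R$.

**Assumption 1.** There are an integer $k\ge1$ and $\alpha\in(0,1)$ such that, for all $\omega\in\mathbb R^d$ and integers $s\ge0$, almost surely
$$\frac1k\sum_{t=1}^k\operatorname{pr}\{(\omega^\top X_{s+t})^2\ge\omega^\top\Gamma_{\rm sb}\omega\mid\mathcal F_s\}\ge\alpha .$$

**Assumption 2.** We have $\operatorname{pr}\{\operatorname{tr}(\overline\Gamma_R^{-1}V)>nm\}\le\delta$.

**Assumption 3.** For all $t\ge1$ and $x\in\mathbb R^q$, we have $E\{\exp(x^\top\eta_t)\mid\mathcal F_t\}\le\exp(\sigma^2\|x\|^2/2)$, where $\sigma>0$.

Assumptions 1 and 3 are the small ball and sub-Gaussian conditions of ZC. Assumption 2 is weaker than their condition $\operatorname{pr}(V\npreceq n\overline\Gamma_R)\le\delta$, because $V\preceq n\overline\Gamma_R$ implies $\operatorname{tr}(\overline\Gamma_R^{-1}V)\le nm$.

**Theorem 1.** *Suppose that Assumptions 1–3 hold and that $n\ge9kH/\alpha$, where*
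$$H=m\log\frac7{\alpha^{1/2}}+\frac12\log\det(\overline\Gamma_R\underline\Gamma_R^{-1})+\log\frac1\delta .$$
*Then, with probability at least $1-2\delta$, every least squares solution satisfies*
$$|\hat\theta-\theta_*|\le6\sigma\left(\frac H{\alpha n}\right)^{1/2}, \tag{2.2}$$
*and consequently*
$$\|\hat\beta-\beta_*\|\le6\sigma\left\{\lambda_{\max}(R\underline\Gamma_R^{-1}R^\top)\frac H{\alpha n}\right\}^{1/2}. \tag{2.3}$$

Theorem 1 of ZC assumes that
$$n\ge\frac{9k}{\alpha^2}\left\{m\log\frac{27}\alpha+\frac12\log\det(\overline\Gamma_R\underline\Gamma_R^{-1})+\log q+\log\frac1\delta\right\},$$
and concludes that, with probability at least $1-3\delta$,
$$\|\hat\beta-\beta_*\|\le\frac{9\sigma}\alpha\left[\frac{\lambda_{\max}(R\underline\Gamma_R^{-1}R^\top)}n\left\{12m\log\frac{14}\alpha+9\log\det(\overline\Gamma_R\underline\Gamma_R^{-1})+6\log\frac1\delta\right\}\right]^{1/2}.$$
Both expressions in braces are at least $H$, and $\alpha<1$. Hence Theorem 1 implies their theorem, including its numerical constants. In the same way, the next result implies their Proposition 1.

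**Proposition 1.** *Whenever (2.2) holds,*
$$\|\hat A-A_*\|_2\le6\sigma\left\{\lambda_{\max}\Big(\sum_{i=1}^qR_i\underline\Gamma_R^{-1}R_i^\top\Big)\frac H{\alpha n}\right\}^{1/2}.$$

**Remark 1.** The powers of $\alpha$ in Theorem 1 cannot be improved. In the scalar model, let the $X_t$ be independent Bernoulli variables with mean $\alpha$, and let the errors be independent $N(0,\sigma^2)$, independent of the covariates. We may take $k=\Gamma_{\rm sb}=\overline\Gamma=1$, and $V$ is binomial with mean $\alpha n$. With probability $(1-\alpha)^n$ we have $V=0$. Otherwise the estimation error is conditionally $N(0,\sigma^2/V)$.

## 3. Linearly restricted vector autoregression

### 3.1 Verification of Assumptions 1–3

Now let $q=d$, $Y_t=X_{t+1}$, and let $\mathcal F_t$ be generated by $\eta_0,\dots,\eta_{t-1}$.

**Assumption 4.** The recursion $X_{t+1}=A_*X_t+\eta_t$ starts from $X_0=0$. The innovations are independent with mean zero and covariance matrix $\sigma^2I_d$. For a constant $K\ge1$ and all $x\in\mathbb R^d$, they satisfy $E\exp(x^\top\eta_t)\le\exp(K^2\sigma^2\|x\|^2/2)$.

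Assumption 4 of ZC has $K=1$ and also requires all standardized projections of $\eta_t$ to have bounded densities. Under our version, Assumption 3 holds with $K\sigma$ in place of $\sigma$. To verify the other two assumptions, define
$$\Gamma_k=\sum_{s=0}^{k-1}A_*^s(A_*^s)^\top,\qquad M_n=\sum_{s=0}^{n-1}\|A_*^s\|_2 .$$
For $1\le k\le n$ we have
$$I_d\preceq\Gamma_k\preceq M_n^2I_d. \tag{3.1}$$

**Lemma 1.** *Under Assumption 4, for every $k\ge1$, Assumption 1 holds with block size $2k$, $\Gamma_{\rm sb}=\sigma^2\Gamma_k/2$ and $\alpha=2^{-10}K^{-4}$.*

**Lemma 2.** *Under Assumption 4, if $n\ge2\log(1/\delta)$, then Assumption 2 holds with $\overline\Gamma=4K^2\sigma^2M_n^2I_d$.*

### 3.2 Feasible block sizes

With these choices, $H$ is at most a constant multiple of
$$h=m\log(2M_n)+\log(1/\delta),$$
so block sizes up to order $n/h$ are feasible. ZC distinguish three cases:

- (a) $\rho(A_*)\le1+c/n$;
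- (b) $\rho(A_*)\le\bar\rho<1$ and $\|A_*\|_2\le C$;
- (c) $\|A_*^t\|_2\le C\varrho^t$ for $1\le t\le n$, where $0<\varrho<1$.

Cases (a) and (b) are their Assumptions 5 and 6, and case (c) is part of their Assumption 6′. In case (a), let $A_*=SJS^{-1}$ be a Jordan decomposition with largest block size $b_{\max}$, and put $\operatorname{cond}(S)=\|S\|_2\|S^{-1}\|_2$. In case (b), Gelfand's formula gives an integer $n_0$ such that $\|A_*^s\|_2\le\{(1+\bar\rho)/2\}^s$ for $s\ge n_0$.

**Proposition 2.** *Let $n\ge2$. In cases (a), (b) and (c), respectively, $M_n$ is at most*
$$e^c\operatorname{cond}(S)\,n^{b_{\max}+1},\qquad \sum_{s=0}^{n_0-1}C^s+\frac2{1-\bar\rho},\qquad 1+\frac C{1-\varrho}.$$

**Remark 2.** In case (b) the implied constants below depend on $n_0$, and hence on $A_*$. The constants of ZC depend on $n_0$ in the same way, through the proof of their Lemma S7.

### 3.3 Analysis of upper bounds

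Write $\Gamma_{R,k}=R\{R^\top(I_d\otimes\Gamma_k)R\}^{-1}R^\top$. The following two theorems hold for every $A_*$.

**Theorem 2.** *Under Assumption 4, there is a constant $C_1$, depending only on $K$, such that for each integer $1\le k\le n/(C_1h)$, with probability at least $1-2\delta$,*
$$\|\hat\beta-\beta_*\|\lesssim\{\lambda_{\max}(\Gamma_{R,k})\,h/n\}^{1/2}.$$

**Theorem 3.** *Under Assumption 4, if $n\ge C_1h$, then with probability at least $1-2\delta$,*
$$\|\hat\beta-\beta_*\|\lesssim\left[\{1-\sigma_{\min}^2(A_*)\}_+\frac hn\right]^{1/2}+\frac hn. \tag{3.2}$$

These contain Theorems 2 and 3 of ZC. Their statements hold with probability $1-3\delta$, so we may assume $\delta<1/3$. They involve the following quantities.

| Case | $L'$ | $L$ |
|---|---|---|
| (a) | $m[\log\{d\operatorname{cond}(S)/\delta\}+b_{\max}\log n]$ | $L'$ |
| (b) | $m\log(m/\delta)$ | $L'+\log d$ |
| (c) | $m+\log(1/\delta)$ | $L'+\log d$ |

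Proposition 2 gives $h\lesssim L'\le L$ in each case. For $k$ up to a small constant multiple of $n/L$, Theorem 2 therefore gives their bound $\{\lambda_{\max}(\Gamma_{R,k})L'/n\}^{1/2}$.

Now suppose, as they do, that such a $k\ge1$ exists, and fix a constant $c_1>0$. If $\sigma_{\min}(A_*)\le1-c_1L/n$, then $h/n\lesssim1-\sigma_{\min}^2(A_*)$, and (3.2) gives their slow rate $[\{1-\sigma_{\min}^2(A_*)\}L'/n]^{1/2}$. If $\sigma_{\min}(A_*)\ge1-c_1L/n$, then $\{1-\sigma_{\min}^2(A_*)\}_+\le2c_1L/n$, and (3.2) gives their fast rate $L/n$.

**Remark 3.** In both stable cases, $h\lesssim m+\log(1/\delta)$. Thus normality, which ZC require in case (c), is not needed. The factor $\log m$ in case (b) can also be dropped, as conjectured in their Remark 11. For unrestricted stable models, a rate without logarithmic factors was obtained by Jedra and Proutiere (2020), who also work with $\sum_s\|A_*^s\|_2$.

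## 4. Discussion

The proof uses the estimator only through the inequality $(\hat\theta-\theta_*)^\top W\ge(\hat\theta-\theta_*)^\top V(\hat\theta-\theta_*)$. This also holds for a least squares solution over any convex set containing $\theta_*$, so Theorem 1 extends unchanged to convex restrictions. We have not revisited the minimax lower bounds of ZC, which are independent of their main theorem. Nor do our bounds replace $m\lambda_{\max}(\Gamma_{R,k})$ by the trace suggested by the central limit theorem. Zhou and Tu (2026) obtain such a refinement for unrestricted stable models under additional conditions on the innovations.

---

# Supplementary Material

## S1. Proofs of Theorem 1 and Proposition 1

### S1.1 An auxiliary lemma

Define the random quadratic function
$$f(u)=\tfrac12\left(u^\top W/\sigma-u^\top Vu\right)\qquad(u\in\mathbb R^m).$$
The following bound concerns a single deterministic $u$. It is proved in §S1.4.

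**Lemma S1.** *Suppose that Assumptions 1 and 3 hold and $n\ge k$. If $|u|\ge a>0$ and $ka^2\le3$, then $Ee^{f(u)}\le\exp(-\alpha na^2/16)$.*

### S1.2 Proof of Theorem 1

Put $r=\{H/(\alpha n)\}^{1/2}$, and define a shell, an ellipsoid and an integral by
$$\mathcal D=\{u:5r\le|u|\le7r\},\qquad \mathcal E=\{w:w^\top\overline\Gamma_Rw\le\alpha r^2\},\qquad \Phi=\frac1{\operatorname{vol}(\mathcal E)}\int_{\mathcal D}e^{f(u)}\,du .$$

*The integral is rarely large.* Since $H>1$, the sample size condition gives $n\ge k$ and $k(5r)^2\le25/9<3$. Lemma S1 with $a=5r$ gives $Ee^{f(u)}\le e^{-25H/16}\le e^{-3H/2}$ for $u\in\mathcal D$. Moreover,
$$\frac{\operatorname{vol}(\mathcal D)}{\operatorname{vol}(\mathcal E)}\le\frac{\operatorname{vol}\{u:|u|\le7r\}}{\operatorname{vol}(\mathcal E)}=\left(\frac7{\alpha^{1/2}}\right)^m\det(\overline\Gamma_R\underline\Gamma_R^{-1})^{1/2}=\delta e^H .$$
Hence $E\Phi\le\delta e^{-H/2}$, and Markov's inequality gives
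$$\operatorname{pr}(\Phi\ge e^{-H/2})\le\delta. \tag{S1}$$

*A large error makes the integral large.* Suppose that $\operatorname{tr}(\overline\Gamma_R^{-1}V)\le nm$, and that $\hat u=(\hat\theta-\theta_*)/\sigma$ satisfies $|\hat u|>6r$ for some solution $\hat\theta$. Choose $\tau\in(0,1)$ so that $v=\tau\hat u$ has $|v|=6r$. By (2.1), $W/\sigma=V\hat u$, so
$$f(v)=\tfrac12\tau(1-\tau)\,\hat u^\top V\hat u\ge0 .$$
Since $\underline\Gamma_R\preceq\overline\Gamma_R$, every $w\in\mathcal E$ has $|w|\le r$. Thus $v+\mathcal E\subseteq\mathcal D$.

The uniform distribution on $\mathcal E$ has mean zero and covariance matrix $\alpha r^2\overline\Gamma_R^{-1}/(m+2)$. The term of $f(v+w)$ that is linear in $w$ therefore averages to zero, and
$$\frac1{\operatorname{vol}(\mathcal E)}\int_{\mathcal E}f(v+w)\,dw=f(v)-\frac{\alpha r^2\operatorname{tr}(\overline\Gamma_R^{-1}V)}{2(m+2)}\ge-\frac{\alpha r^2n}2=-\frac H2 .$$
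By Jensen's inequality,
$$\Phi\ge\frac1{\operatorname{vol}(\mathcal E)}\int_{\mathcal E}e^{f(v+w)}\,dw\ge e^{-H/2}.$$

So (2.2) holds for all solutions unless $\operatorname{tr}(\overline\Gamma_R^{-1}V)>nm$ or $\Phi\ge e^{-H/2}$. By Assumption 2 and (S1), these events have total probability at most $2\delta$. Finally, (2.3) follows from
$$\|Ru\|^2\le\|R\underline\Gamma_R^{-1/2}\|_2^2\,|u|^2=\lambda_{\max}(R\underline\Gamma_R^{-1}R^\top)\,|u|^2 .\qquad\square$$

### S1.3 Proof of Proposition 1

Let $u=\hat\theta-\theta_*$. The $i$th row of $\hat A-A_*$ is $(R_iu)^\top$. For a unit vector $x\in\mathbb R^d$, the Cauchy–Schwarz inequality gives
$$\|(\hat A-A_*)x\|^2=\sum_{i=1}^q(x^\top R_iu)^2\le|u|^2\sum_{i=1}^qx^\top R_i\underline\Gamma_R^{-1}R_i^\top x .$$
Take the supremum over $x$ and apply (2.2). $\square$

### S1.4 Proof of Lemma S1

Put $\omega_i=R_iu$ and $x_t=(\omega_1^\top X_t,\dots,\omega_q^\top X_t)^\top$, so that $u^\top W=\sum_tx_t^\top\eta_t$ and $u^\top Vu=\sum_t\|x_t\|^2$. As $x_t$ is $\mathcal F_t$-measurable, Assumption 3 and successive conditioning give $E\exp(u^\top W/\sigma-u^\top Vu/2)\le1$. By the Cauchy–Schwarz inequality,
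$$\{Ee^{f(u)}\}^2\le E\big(e^{u^\top W/\sigma-u^\top Vu/2}\big)\,E\big(e^{-u^\top Vu/2}\big)\le Ee^{-u^\top Vu/2}. \tag{S2}$$

Let $N=\lfloor n/k\rfloor$, so that $Nk\ge n/2$. The weights $p_i=\omega_i^\top\Gamma_{\rm sb}\omega_i/|u|^2$ are nonnegative and sum to one. For $j=1,\dots,N$, define
$$\xi_j=\frac1k\sum_{t=(j-1)k+1}^{jk}\ \sum_{i=1}^qp_i\,\mathbf 1\{(\omega_i^\top X_t)^2\ge\omega_i^\top\Gamma_{\rm sb}\omega_i\}.$$
Then $\xi_j$ lies in $[0,1]$ and is $\mathcal F_{jk}$-measurable, and $E(\xi_j\mid\mathcal F_{(j-1)k})\ge\alpha$ by Assumption 1. Each $(\omega_i^\top X_t)^2$ is at least $|u|^2p_i$ times the corresponding indicator, so
$$u^\top Vu\ge ka^2\sum_{j=1}^N\xi_j .$$

By convexity and $e^{-3/2}<1/4$, we have $e^{-y}\le1-y/2$ for $0\le y\le3/2$. Since $ka^2\le3$,
$$E\big(e^{-ka^2\xi_j/2}\mid\mathcal F_{(j-1)k}\big)\le1-\alpha ka^2/4\le e^{-\alpha ka^2/4}.$$
Successive conditioning gives $Ee^{-u^\top Vu/2}\le e^{-\alpha Nka^2/4}\le e^{-\alpha na^2/8}$. Substitution into (S2) proves the lemma. $\square$

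## S2. Proofs of Lemmas 1 and 2

### S2.1 Proof of Lemma 1

As Simchowitz et al. (2018) do in the normal case, we use the Paley–Zygmund inequality: if $Q\ge0$ and $0<EQ^2<\infty$, then $\operatorname{pr}(Q\ge EQ/2)\ge(EQ)^2/(4EQ^2)$.

The case $\omega=0$ is trivial, so fix $\omega\ne0$, $s\ge0$ and $t\ge k$. Write $\omega^\top X_{s+t}=b+\zeta$, where
$$b=\omega^\top A_*^tX_s,\qquad \zeta=\sum_{\ell=0}^{t-1}\omega^\top A_*^\ell\eta_{s+t-1-\ell}.$$
Here $b$ is $\mathcal F_s$-measurable. The variable $\zeta$ is independent of $\mathcal F_s$, with mean zero and variance $\nu=\sigma^2\omega^\top\Gamma_t\omega\ge\sigma^2\omega^\top\Gamma_k\omega$. It is $K^2\nu$-sub-Gaussian, so $\operatorname{pr}(\zeta^2>y)\le2\exp\{-y/(2K^2\nu)\}$, and integration gives $E\zeta^4\le16K^4\nu^2$.

For $Q=(b+\zeta)^2$ it follows that
$$E(Q\mid\mathcal F_s)=b^2+\nu,\qquad E(Q^2\mid\mathcal F_s)\le8(b^4+16K^4\nu^2)\le2^7K^4(b^2+\nu)^2 .$$
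Hence $\operatorname{pr}(Q\ge\sigma^2\omega^\top\Gamma_k\omega/2\mid\mathcal F_s)\ge2^{-9}K^{-4}$. This applies to at least half of the indices $t\in\{1,\dots,2k\}$. $\square$

### S2.2 Proof of Lemma 2

Put $\kappa=K\sigma M_n$. For a unit vector $\omega\in\mathbb R^d$, let $y_\omega=(\omega^\top X_1,\dots,\omega^\top X_n)^\top$. For $g\in\mathbb R^n$, with the convention $g_t=0$ for $t>n$,
$$g^\top y_\omega=\sum_{j=0}^{n-1}z_j^\top\eta_j,\qquad z_j=\sum_{s=0}^{n-1}g_{j+s+1}(A_*^s)^\top\omega .$$
The triangle inequality in $\mathbb R^{dn}$ gives $(\sum_j\|z_j\|^2)^{1/2}\le M_n\|g\|$. Therefore $E\exp(g^\top y_\omega)\le\exp(\kappa^2\|g\|^2/2)$. Following Hsu et al. (2012), we integrate this inequality over $g\sim N\{0,I_n/(2\kappa^2)\}$ and obtain
$$E\exp\{\|y_\omega\|^2/(4\kappa^2)\}\le2^{n/2}. \tag{S3}$$

The matrix $B=m^{-1}\sum_iR_i(R^\top R)^{-1}R_i^\top$ is positive semidefinite with trace one. Thus $B=\sum_j\pi_j\omega_j\omega_j^\top$ for unit vectors $\omega_j$ and weights $\pi_j\ge0$ that sum to one. Since $\overline\Gamma_R=4\kappa^2R^\top R$, the variable $T=\operatorname{tr}(\overline\Gamma_R^{-1}V)/m$ satisfies
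$$T=\frac1{4\kappa^2}\sum_{t=1}^nX_t^\top BX_t=\sum_j\pi_j\frac{\|y_{\omega_j}\|^2}{4\kappa^2}.$$
By convexity and (S3), $Ee^T\le2^{n/2}$. Hence $\operatorname{pr}(T>n)\le2^{n/2}e^{-n}\le e^{-n/2}\le\delta$. $\square$

## S3. Proof of Proposition 2

In case (a), write $J=\Lambda+U$, where $\Lambda$ is the diagonal part of $J$. Then $\Lambda U=U\Lambda$, $\|\Lambda\|_2\le1+c/n$, $\|U\|_2\le1$ and $U^{b_{\max}}=0$. For $s<n$, the binomial theorem gives
$$\|J^s\|_2\le e^c\sum_{j=0}^{b_{\max}-1}\binom sj\le e^c\sum_{j=0}^{b_{\max}-1}n^j\le e^cn^{b_{\max}}.$$
Now sum the inequality $\|A_*^s\|_2\le\operatorname{cond}(S)\|J^s\|_2$ over $s<n$. Cases (b) and (c) follow by summing a geometric series, using $\|A_*^s\|_2\le C^s$ for $s<n_0$ in case (b). $\square$

## S4. Proofs of Theorems 2 and 3

### S4.1 Proof of Theorem 2

Since $h\ge\log2$ and $h\ge\log(1/\delta)$, taking $C_1\ge2$ ensures that $k\le n$ and $n\ge2\log(1/\delta)$. Choose $\Gamma_{\rm sb}$, $\alpha$ and $\overline\Gamma$ as in Lemmas 1 and 2. By (3.1),
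$$\Gamma_{\rm sb}\preceq\overline\Gamma\preceq8K^2M_n^2\,\Gamma_{\rm sb}.$$
Thus $\log\det(\overline\Gamma_R\underline\Gamma_R^{-1})\le m\log(8K^2M_n^2)$, and so $H\lesssim h$. For $C_1$ large enough, it follows that $n\ge18kH/\alpha$.

Theorem 1 now applies with block size $2k$ and with $K\sigma$ in place of $\sigma$. Since $R\underline\Gamma_R^{-1}R^\top=2\sigma^{-2}\Gamma_{R,k}$, the bound (2.3) gives the result. $\square$

### S4.2 Proof of Theorem 3

Take $k=\lfloor n/(C_1h)\rfloor\ge1$, so that $1/k\le2C_1h/n$. Put $x=\min\{1,\sigma_{\min}^2(A_*)\}$ and $G=\sum_{s=0}^{k-1}x^s$. Since $\sigma_{\min}(A_*^s)\ge\sigma_{\min}^s(A_*)$, we have $\Gamma_k\succeq GI_d$. Hence
$$\Gamma_{R,k}\preceq G^{-1}R(R^\top R)^{-1}R^\top\preceq G^{-1}I_{d^2}.$$
Because $x^k\le G/k$, we also have $1=(1-x)G+x^k\le(1-x+1/k)G$. Therefore
$$\lambda_{\max}(\Gamma_{R,k})\le\frac1G\le\{1-\sigma_{\min}^2(A_*)\}_++\frac{2C_1h}n .$$
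Substitution into Theorem 2 gives (3.2). $\square$
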